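\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,natbib,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\newcommand{\bep}{\bm{\epsilon}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\cL}{\mathcal{L}}

\title{The range of distributional robustness of Bayes estimators of the error variance in linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the error variance under Stein's loss in a linear model with $n$ observations, $p\ge3$ predictors and spherically symmetric errors. The generalized Bayes estimator for the harmonic prior is known to be minimax under scale mixtures of normals. We show that it is minimax under every spherically symmetric distribution if $n\le(4+2\sqrt2)(p-2)$, and that this fails if $n\ge(4+2\sqrt2)(p+1)$. For log-convex density generators it is minimax for all $n$. For such generators we also give a necessary and sufficient condition for minimaxity under superharmonic power priors, and we disprove the conjecture of Maruyama and Strawderman that all these priors give minimax estimators. Finally, for every $p\ge4$ and every $n\ge p+2$, some power prior gives an estimator which is generalized Bayes and improves on the unbiased estimator under all spherically symmetric distributions at once.
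\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $n$ observations follow the linear regression model
\begin{equation}\label{model}
\bm y=\alpha\bm 1_n+\bX\bbe+\sigma\bep ,
\end{equation}
where $\alpha$, $\bbe$ and $\sigma$ are unknown and the $n\times p$ matrix $\bX$ has rank $p$ and centered columns. Throughout, $p\ge3$ and $n\ge p+2$. The error $\bep$ has a spherically symmetric density $f(\|\bep\|^2)$ with covariance matrix $\bm I_n$. We estimate $\sigma^2$ under Stein's loss
\[
L_S(\delta,\sigma^2)=\delta/\sigma^2-\log(\delta/\sigma^2)-1 .
\]
To keep risks finite we assume $E|\log\|\bep\||<\infty$. The phrase ``every $f$'' refers to all densities with these properties.

The unbiased estimator $\delta_U=\mathrm{RSS}/(n-p-1)$, where RSS is the residual sum of squares, is best equivariant for every $f$. It has constant risk and is minimax by the Hunt--Stein theorem \citep{Kiefer}. So an estimator $\delta$ is minimax if and only if the risk difference
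\[
\Delta=E[L_S(\delta_U,\sigma^2)]-E[L_S(\delta,\sigma^2)]
\]
is nonnegative at all parameter values.

For Gaussian errors, \citet{Stein} showed that $\delta_U$ is inadmissible. Further improved estimators are due to \citet{Straw}, \citet{BZ}, \citet{Kubo}, \citet{MS06} and \citet{M26}. Scale mixtures of normals are treated by \citet{PK}, \citet{MS13} and, for general losses, \citet{K26}. \citet{KS} report robustness of dominance results for a scale parameter in a restricted elliptical model.

Our starting point is \citet{MS13}. They showed that the generalized Bayes estimator $\delta_a^{GB}$ for the prior
\begin{equation}\label{prior}
\pi(\alpha,\bbe,\sigma^2)=(\bbe^\top\bX^\top\bX\bbe)^{-(p-a)/2}\{\sigma^2\}^{-1}
\end{equation}
does not depend on $f$. The prior is harmonic for $a=2$ and superharmonic for $2<a<p$. Their main theorem states that $\delta^H=\delta_2^{GB}$ is minimax under all scale mixtures of normals. They left open how far beyond this class the theorem extends, and they conjectured that $\delta_a^{GB}$ is minimax for all $a\in(2,p)$. For the regression coefficients, in contrast, estimators are known which are generalized Bayes and minimax over the whole spherically symmetric class \citep{MS05,FS}.

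In this paper we address both questions. Our main result, Theorem \ref{thm:H}, is that
\begin{align*}
&\delta^H\text{ is minimax for every }f &&\text{if } n\le(4+2\sqrt2)(p-2),\\
&\delta^H\text{ is not minimax for some }f &&\text{if } n\ge(4+2\sqrt2)(p+1).
\end{align*}
When $f$ is log-convex, as it is for every scale mixture of normals, $\delta^H$ is minimax for all $n$. For such $f$, the estimator $\delta_a^{GB}$ with $2\le a<p$ is minimax exactly when $\Delta\ge0$ at $\bbe=\bzero$. This condition fails, for example, when $p=20$, $a=10$ and $n\ge31$, so the conjecture is false even for Gaussian errors. On the other hand, when $p$ and $n-p$ are large, $\delta_a^{GB}$ is minimax for every $f$ as soon as $p-a\le4-o(1)$, and the constant $4$ is best possible.

Section \ref{sec:GB} describes $\delta_a^{GB}$ by a Riccati equation. Section \ref{sec:minimax} gives a general criterion for minimaxity under spherical symmetry and applies it to $\delta_a^{GB}$. Section \ref{sec:CR} says what remains open. The longer proofs are in the appendix.

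\section{Generalized Bayes estimators with respect to superharmonic priors}
\label{sec:GB}
Let $2\le a<p$, and put
\[
m=n-p-1,\quad N=m+p,\quad b=p-a,\quad d=a-2 .
\]
Write $S=\mathrm{RSS}$, let $w=R^2$ be the coefficient of determination, and let $v=w/(1-w)$. We regard a function of $v$ also as a function of $w$. Primes denote derivatives in $v$, and
\[
D=-2v\frac{d}{dv}=-2w(1-w)\frac{d}{dw}.
\]
Theorem 2.2 of \citet{MS13} states that, for every $f$,
\begin{equation}\label{GB}
\delta_a^{GB}=\frac{S}{m+b}\,
\frac{\int_0^1t^{b/2-1}(1-t)^{a/2-1}(1-wt)^{(m-a)/2}dt}
{\int_0^1t^{b/2-1}(1-t)^{a/2-1}(1-wt)^{(m-a)/2+1}dt}.
\end{equation}
Define $\psi$ by $\delta_a^{GB}=S/(m+\psi)$.

\begin{thm}\label{thm:shape}
The function $\psi$ is positive and decreasing, $\psi(0)=b$, and
\begin{equation}\label{riccati}
2v(1+v)\psi'=(b-\psi)(\psi+d)-v\psi(m+\psi).
\end{equation}
Let $\eta=1/\psi$, $c_0=(m+b)/(bp)$ and $c_1=(m-2)/(bd)$, with $c_1=\infty$ if $d=0$.
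\begin{enumerate}
\item[(a)] If $m\ge3$, then $\eta'\ge\min(c_0,c_1)$, and this minimum is $c_0$ when $m\ge a$. If also $a>4$, then $\eta'\le\max(c_0,c_1)$.
\item[(b)] There is $v_1\in(0,\infty]$ such that $v\eta'$ is increasing on $(0,v_1)$, while $2v\eta'>1$ and $\psi<m$ on $[v_1,\infty)$.
\item[(c)] If $2b\le p-4$, then $-v^\nu\psi'$ is increasing for $\nu=2$. If $p=4$, $m\ge4$ and $b\le1$, it is increasing for $\nu=2+8b$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:shape}.
\end{proof}

By \eqref{riccati}, $D\psi$ is bounded. For the harmonic prior, $d=0$ and $b=p-2$, and \eqref{riccati} becomes
\begin{equation}\label{xi}
\xi:=D\psi/\psi=\psi+(m+b)w-b .
\end{equation}
In this case $\psi$ is explicit. The derivative of $2t^{b/2}(1-t)^{m/2}$ is $t^{b/2-1}(1-t)^{m/2-1}\{b-(m+b)t\}$, so \eqref{GB} gives
\begin{equation}\label{psiH}
\psi=\frac{2(1-w)}{\int_0^1s^{b/2-1}\{1+(1-s)v\}^{m/2-1}ds},\qquad
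\frac{\psi}{m+\psi}=\frac{2w^{b/2}(1-w)^{m/2}}{(m+b)\int_0^wt^{b/2-1}(1-t)^{m/2}dt}.
\end{equation}

\section{Minimaxity}
\label{sec:minimax}
We first consider any estimator $\delta=S/(m+\psi)$ for which $\psi$ is positive, nonincreasing and continuously differentiable in $v\ge0$, with $D\psi$ bounded. Put
\[
g=\frac{\psi}{m+\psi},\qquad \ell=-\log(1-g),\qquad q=\ell-g,\qquad r=\frac{q}{g^2}=\sum_{k\ge0}\frac{g^k}{k+2}.
\]
Comparing power series, we have
\begin{equation}\label{r}
\frac12<\frac1{2-g}\le\frac3{6-4g}\le r\le\frac1{2(1-g)}=\frac{m+\psi}{2m}.
\end{equation}
Let $h(w)$ be the $\mathrm{Beta}(p/2,m/2)$ density, and define
\begin{equation}\label{defs}
\Lambda=\frac{Dg}{m}-q,\qquad
J(w)=\frac{\int_w^1\Lambda h}{2w(1-w)h(w)},\qquad
Q(v)=\frac12\int_1^\infty\frac{(D\ell)(tv)}{t^{m/2+1}}\,dt .
\end{equation}
The function $Q$ is bounded and solves $(m+D)Q=D\ell$. We also use the operator
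\begin{equation}\label{L}
\cL j=(p-Nw)j-Dj=\frac1h\frac{d}{dw}\{2w(1-w)hj\}.
\end{equation}

\begin{thm}\label{thm:general}
Let $\delta=S/(m+\psi)$ be as above.
\begin{enumerate}
\item[(i)] At $\bbe=\bzero$, the risk difference equals $\Delta_0=\int_0^1\Lambda h$ for every $f$.
\item[(ii)] If $J\ge0$ on $(0,1)$, then $\delta$ is minimax for every log-convex $f$.
\item[(iii)] If $NwJ\ge Q$ on $(0,1)$, then $\delta$ is minimax for every $f$.
\end{enumerate}
\end{thm}

The proof passes between spheres and balls by the divergence theorem, as is usual for location problems \citep{BS}. It handles the random radius by the covariance inequality, as \citet{MS13} do for the mixing variable.

\begin{proof}
Take $\sigma=1$. An orthogonal transformation gives $\bz\in\mathbb R^p$ and $\bu\in\mathbb R^m$ with $S=\|\bu\|^2$ and $v=\|\bz\|^2/S$, such that $(\bz-\bth,\bu)$ is distributed as $N$ coordinates of $\bep$. Here $\|\bth\|^2=\bbe^\top\bX^\top\bX\bbe$. The radius $\rho=\|(\bz-\bth,\bu)\|$ satisfies $E[\rho^2]=N$.

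Let $E_\rho$ and $\bar E_\rho$ denote expectation under the uniform distributions on the sphere and on the ball of radius $\rho$ centered at $(\bth,\bzero)$. Then
\begin{equation}\label{Delta}
\Delta=E\Big[\frac{Sg}{m}-\ell\Big]=E\Big[\frac{\rho^2}{N}A(\rho)-E_\rho[\ell]\Big],
\qquad A(\rho)=E_\rho\Big[\frac{NSg}{m\rho^2}\Big].
\end{equation}

\emph{Step 1: the law of $w$ on a ball.}
Under $\bar E_\rho$, the direction $\bom$ of $(\bz,\bu)$ has a density proportional to
\[
\int_0^\infty t^{N-1}1\{\|t\bom-(\bth,\bzero)\|\le\rho\}\,dt
\]
with respect to the uniform law. Since $w$ is even in $\bom$, we may add the value at $-\bom$. The sum is
\[
\int_{-s}^s|t+c|^{N-1}dt,\qquad c=\bom^\top(\bth,\bzero),\quad s^2=(\rho^2-\|\bth\|^2+c^2)_+ ,
\]
which is nondecreasing in $|c|$. For uniform $\bom$, the variable $w$ has density $h$ and $c=\|\bth\|\sqrt w\,\Omega$, where $\Omega$ is a coordinate of an independent uniform unit vector in $\mathbb R^p$. So under $\bar E_\rho$ the density of $w$ is $h$ times a bounded nondecreasing function. Consequently, for any $h$-integrable function $F$,
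\begin{equation}\label{tail}
\int_w^1Fh\ge0\ \text{ for all }w\in(0,1)\quad\Longrightarrow\quad\bar E_\rho[F]\ge0 .
\end{equation}

\emph{Step 2: $A$ is nondecreasing.}
The weight $NS/(m\rho^2)$ has mean one on the sphere. Under the weighted law, $\bm t=(\bz-\bth)/\rho$ has the symmetric unimodal density proportional to $(1-\|\bm t\|^2)_+^{m/2}$. For fixed $w$, the event $R^2\le w$ is the ball
\[
\|\bm t+(1-w)\bth/\rho\|^2\le w-w(1-w)\|\bth\|^2/\rho^2 .
\]
As $\rho$ increases, this ball grows and its center moves towards the origin. Its probability is therefore nondecreasing, by the theorem of \citet{Anderson}. Since $g$ is nonincreasing, $A$ is nondecreasing.

\emph{Step 3: two identities.}
For a function $j$ of $v$, we have $\nabla_{\bz}j=-(Dj)\bz/\|\bz\|^2$ and $\bu^\top\nabla_{\bu}j=Dj$. The divergence theorem for the field $(\bzero,g\bu)$ gives
\begin{equation}\label{id1}
A(\rho)=\bar E_\rho[g+Dg/m]=\bar E_\rho[\ell+\Lambda].
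\end{equation}
Next let $\gamma=(\bz-\bth)^\top\bz/\|\bz\|^2$, and consider the field
\[
\ell\cdot(\bz-\bth,\bu)+Q\cdot(-\bz/v,\gamma\bu).
\]
The second summand is orthogonal to $(\bz-\bth,\bu)$, so it has no flux through the sphere. The divergence of the field is
\[
N\ell+D\ell-(p-D)(Q/v)+\gamma\{(m+D)Q-D\ell\}=N\ell-\cL(Q/w),
\]
because $(m+D)Q=D\ell$ and $\cL(Q/w)=(p-D)(Q/v)-(m+D)Q$. Thus $Q$ removes $\bth$ from the divergence, and
\[
E_\rho[\ell]=\bar E_\rho[\ell-\cL(Q/w)/N].
\]
The singular sets contribute nothing to either identity. Indeed, the fields are $O(1/\|\bz\|)$, their divergences are $O(1/\|\bz\|^2)$, their $\bu$-components are $O(\|\bu\|/\|\bz\|)$, and $p\ge3$. Hence the flux through $\|\bz\|=\varepsilon$ and $\|\bu\|=\varepsilon$ tends to zero with $\varepsilon$.

Subtracting, we get $A(\rho)-E_\rho[\ell]=\bar E_\rho[\Xi]$, where
\begin{equation}\label{Xi}
N\Xi=N\Lambda+\cL(Q/w)=N\Lambda-D\ell+\frac{(N-2)Q-D\ell}{v}.
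\end{equation}
By \eqref{L},
\begin{equation}\label{Xitail}
N\int_w^1\Xi h=2(1-w)h(w)\{NwJ-Q\}.
\end{equation}

\emph{Step 4: conclusion.}
When $\bth=\bzero$, $w$ has density $h$ on every sphere and ball. So (i) follows from \eqref{Delta} and \eqref{id1}.

Under the hypothesis of (iii), \eqref{tail} and \eqref{Xitail} give $A(\rho)\ge E_\rho[\ell]$. Hence $\Delta\ge E[(\rho^2/N-1)A(\rho)]\ge0$, by Step 2 and the covariance inequality.

For (ii), the generator $f_N(t)=\int f(t+s^2)ds$ of $(\bz-\bth,\bu)$ is log-convex, and so it decreases to zero. The law of $(\bz,\bu)$ is therefore a mixture of uniform laws on balls. The mixing distribution $\mu_0$ has density proportional to $-\dot f_N(\rho^2)\rho^{N+1}$, where $\dot f_N$ is the derivative of $f_N$. By \eqref{tail} and \eqref{id1}, $E[\ell]\le\int A\,d\mu_0$. Also $E[Sg/m]=\int A\,d\mu_1$, where the probability measure $\mu_1$ has density proportional to $f_N(\rho^2)\rho^{N+1}$. Log-convexity makes $d\mu_0/d\mu_1$ nonincreasing, so Step 2 gives $\int A\,d\mu_0\le\int A\,d\mu_1$.
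\end{proof}

We now turn to $\delta^H$. Let $j=q/\psi$. Since $Dq=\psi Dg/m$, we have $Dj=Dg/m-\xi j$. Hence \eqref{xi} yields
\[
\Lambda+\cL j=(\xi-\psi+p-Nw)j=2(1-w)j .
\]
Integration against $h$ gives
\begin{equation}\label{JH}
J(w)=j(w)+\frac{\int_w^1(1-t)j(t)h(t)\,dt}{w(1-w)h(w)}>0,
\qquad \Delta_0=2\int_0^1(1-w)jh>0 .
\end{equation}
This proves part (iii) of our main theorem.

\begin{thm}\label{thm:H}
Let $n-1>p\ge3$, and let $\delta^H$ be the generalized Bayes estimator with respect to the harmonic prior.
\begin{enumerate}
\item[(i)] If $n\le(4+2\sqrt2)(p-2)$, then $\delta^H$ is minimax and dominates $\delta_U$ for every $f$.
\item[(ii)] If $n\ge(4+2\sqrt2)(p+1)$, then there is an $f$ for which $\delta^H$ is not minimax.
\item[(iii)] For all $n$, $\delta^H$ is minimax and dominates $\delta_U$ for every log-convex $f$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:H} for (i) and (ii).
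\end{proof}

The next theorem settles the conjecture on superharmonic priors.

\begin{thm}\label{thm:conj}
Let $2\le a<p$.
\begin{enumerate}
\item[(i)] For any log-convex $f$, $\delta_a^{GB}$ is minimax if and only if $\Delta_0\ge0$.
\item[(ii)] If $\min(a,m)>6$ and
\begin{equation}\label{fail}
p-a\ge4+\frac{24}{\min(a,m)-6},
\end{equation}
then $\Delta_0<0$, so that $\delta_a^{GB}$ is not minimax for any $f$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $g=1/(1+m\eta)$, we have
\begin{equation}\label{Lam}
\Lambda=g^2(2v\eta'-r),\qquad D\ell=2v\eta'g^2(m+\psi),\qquad Dq=2v\eta'g^2\psi .
\end{equation}
The function $r$ decreases in $v$, and $r<1$ where $\psi<m$. By Theorem \ref{thm:shape}(b), $\Lambda$ changes sign at most once, from negative to positive. Hence $\int_w^1\Lambda h\ge\min(0,\Delta_0)$, and (i) follows from parts (i) and (ii) of Theorem \ref{thm:general}.

For (ii), let $\bar c=\max(c_0,c_1)$. Theorem \ref{thm:shape}(a) gives $\Lambda<g^2(2\bar cv-1/2)$. The function $g^2$ is decreasing, and $v$ has mean $p/(m-2)$ under $h$. By the covariance inequality,
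\[
\Delta_0<\Big\{\frac2b\max\Big(\frac{m+b}{m-2},\frac{a+b}{a-2}\Big)-\frac12\Big\}\int_0^1g^2h .
\]
Condition \eqref{fail} says exactly that the expression in braces is at most zero.
\end{proof}

When $n$ is too large for the harmonic prior, robustness over all $f$ can be recovered by taking $a$ closer to $p$, provided that $p\ge4$.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item[(i)] Let $p\ge5$ and $m\ge3$. Then $\delta_a^{GB}$ is minimax and dominates $\delta_U$ for every $f$ if
\begin{equation}\label{range}
0<p-a\le4\,\frac{(m-2)(p-4)}{(m+2)(p+4)} .
\end{equation}
\item[(ii)] For $p=4$ and each $m\ge4$, the same holds for all $a<4$ sufficiently close to $4$.
\item[(iii)] For $p=3$ and all sufficiently large $n$, no $\delta_a^{GB}$ with $2\le a<3$ is minimax for every $f$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:all}.
\end{proof}

\begin{remark}
The values of $m$ omitted in (i) and (ii) are covered by Theorem \ref{thm:H}(i). So for every $p\ge4$ and $n\ge p+2$, there is a single estimator which is generalized Bayes and dominates $\delta_U$ for every $f$.
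\end{remark}

\begin{remark}
The bounds in \eqref{fail} and \eqref{range} both tend to $4$ as $m$ and $a$ tend to infinity. Thus, for fixed $b=p-a$ and large $m$ and $p$, the estimator $\delta_a^{GB}$ is minimax for every $f$ if $b<4$, and for no $f$ if $b>4$.
\end{remark}

\begin{remark}
When $a=m$, we have $\psi=b(1-w)$, and $\delta_a^{GB}$ is one of the simple estimators of \citet{MS06}. \citet{M26} proves that it is minimax under normality if $b(b+m+2)\le4p$. On this diagonal, his range for Gaussian errors is wider than the range \eqref{range} for general $f$.
\end{remark}

\section{Concluding Remarks}
\label{sec:CR}
We have shown that the scale mixture assumption can be dropped from the theorem of \citet{MS13} up to a critical sample size $(4+2\sqrt2)p+O(1)$, and not beyond it. The distributions that cause the failure are concentrated near a sphere. For larger samples one can either keep the harmonic prior and assume a log-convex generator or, if $p\ge4$, use a flatter power prior and assume only spherical symmetry.

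Two finer questions remain. For each $p$, Theorem \ref{thm:H} leaves at most $21$ values of $n$ undecided. Also, Theorem \ref{thm:conj} characterizes the minimax values of $a\in[2,p)$ for log-convex $f$, but we do not have an exact description of the values of $a$ that are minimax for every $f$.

\appendix
\section{Proof of Theorem \ref{thm:shape}}
\label{app:shape}
The substitution $t=s(1+v)/(1+vs)$ in \eqref{GB} gives $\psi=b+2vH'/H$, where
\[
H(v)=\int_0^1s^{b/2-1}(1-s)^{a/2-1}(1+vs)^{-(m+b)/2}ds .
\]
By Euler's integral, $H$ is proportional to ${}_2F_1(b/2,(m+b)/2;p/2;-v)$. The hypergeometric equation
\[
D(D-p+2)H+v(D-b)(D-m-b)H=0,
\]
with $DH=(b-\psi)H$, is \eqref{riccati}. Also $\psi(0)=b$ and $\psi'(0)=-b(m+b)/p$.

We repeatedly use the fact that an initially positive function cannot have a positive derivative at its first zero. If $d>0$, then \eqref{riccati} gives $\psi'>0$ at a zero of $\psi$. If $d=0$, the zero function solves \eqref{riccati}, and uniqueness applies. So $\psi>0$ in both cases. At a zero of $\psi'$ we have $2v(1+v)\psi''=-\psi(m+\psi)<0$. So $\psi'<0$ throughout.

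Put $P(t)=(bt-1)(1+dt)$, $T=\eta-v\eta'$ and $K=m-2-bd\eta'$. Then $T(0)=1/b$, $T'=-v\eta''$ and $\eta'(0)=c_0$. Equation \eqref{riccati} and its derivative give
\begin{align}
2v(1+v)\eta'&=v(1+m\eta)-P(\eta),\label{e1}\\
2v^2(1+v)\eta''&=v^2\eta'K+P(T).\label{e2}
\end{align}
From \eqref{e2} we obtain
\begin{equation}\label{e3}
v(1+v)\eta'''=\eta'K\ \text{ wherever }\eta''=0,\qquad
(p+2)\eta''(0)=2c_0K(0).
\end{equation}
Here $K(0)=(m-a)(b+2)/p$. In particular $c_0\le c_1$ when $m\ge a$.

\emph{The lower bound in (a).}
Let $0<c<\min(c_0,c_1)$. At a first point where $\eta'=c$, we have $T>1/b$ and $K>0$. Then $\eta''>0$ by \eqref{e2}, which is impossible.

\emph{Part (b) and the upper bound in (a).}
If $m=a$, then $\eta=(1+v)/b$ and there is nothing to prove.

Let $m<a$, so that $\eta''(0)<0$. At a first zero of $\eta''$ we would have $T>1/b$, hence $K<0$ by \eqref{e2}, hence $\eta'''<0$ by \eqref{e3}. This is impossible. So $\eta$ is concave, $\eta'\le c_0$ and $T\ge1/b$. By \eqref{e2}, the function $Z=v\eta'$ satisfies
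\[
2v(1+v)Z'=Z(2+mv-bdZ)+P(T).
\]
At a zero of $Z'$ we have $T'=\eta'$, and so $2v(1+v)Z''=mZ+(2bdT+b-d)\eta'>0$. Since $Z'(0)>0$, $Z$ is increasing, and we take $v_1=\infty$.

Let $m>a$, so that $\eta''(0)>0$. Let $v_1\le\infty$ be the first zero of $1+dT$. At a first zero of $\eta''$ in $(0,v_1)$ we would have $P(T)<0$, hence $K>0$ and $\eta'''>0$. This is impossible. Thus $\eta''>0$ on $(0,v_1)$, and $K>0$ there by \eqref{e2}.

At any zero of $1+dT$ we have $v\eta'=\eta+1/d$. There \eqref{e1} becomes $\eta'\{2+d(b\eta-1)\}=1-2/d+(m-2)\eta$, that is,
\begin{equation}\label{e4}
K\{2+d(b\eta-1)\}=(2-d)(m+b-2).
\end{equation}
If $d>2$, this forces $v_1=\infty$, so $\eta$ is convex and $\eta'<c_1$. By continuity in $a$, $\eta$ is also convex for $d=2$. In both cases $v\eta'$ is increasing on $(0,\infty)$.

Finally, let $d<2$ and $v_1<\infty$. By \eqref{e4} and \eqref{e2}, $K>0$ and $T'<0$ at every zero of $1+dT$. Hence $T\le-1/d$, and so $v\eta'>1/d>1/2$, on $[v_1,\infty)$. From $\eta'(v_1)<c_1$ we get $v_1>b/(m-2)$. As $c_0>1/b$, it follows that $\eta(v_1)>c_0v_1>1/m$. This proves (b).

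\emph{Part (c).}
Let $e=-v\psi'/\psi$ and $\mu=-v\psi''/\psi'$. Both vanish at $v=0$, and $ve'=e(1+e-\mu)$. Differentiating \eqref{riccati} once and then again, we find
\begin{align}
2(1+v)\mu&=2(1+v)\psi+(m+4)v+p-2b-v(m+\psi)/e,\label{e5}\\
2(1+v)\mu'&=(4-2\mu)+m(2-\mu/e)+\psi(4-2e-\mu/e)+2\psi'.\label{e6}
\end{align}
By \eqref{e6}, $\mu'<0$ wherever $\mu\ge2\max(1,e)$. So $e<\nu/2$ on $(0,\infty)$ implies $\mu<\nu$, which is the assertion. By \eqref{e5}, wherever $e\ge1$,
\begin{equation}\label{e7}
\frac{2v(1+v)e'}{e}<2(e-1)+2b+4-p-\frac{e-1}{e}\,v(m-2e).
\end{equation}
If $2b\le p-4$, this shows that $e$ cannot reach $1$.

Now let $p=4$, $m\ge4$ and $b\le1$. Then $d\ge1$, and (a) gives $b\eta\ge1+mv/4\ge1+v$. By \eqref{riccati},
\[
v(m-2e)=2e+d(b\eta-1)+b-(1+v)\psi\ge2e+mv/4 .
\]
Thus $mv\ge2e$ and $v(m-2e)\ge5e/2$. The right side of \eqref{e7} is then at most $2b-(e-1)/2$. So $e$ cannot reach $1+4b$.

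\section{Proof of Theorem \ref{thm:H}}
\label{app:H}
Here $b=p-2$ and $j=q/\psi$. Put $M=m+b=N-2$ and $\kappa=3+2\sqrt2$. The hypothesis of (i) is $m\le\kappa b-3$, and that of (ii) is $m\ge\kappa(b+3)$. By \eqref{psiH}, the function $x=\xi/w$ is
\begin{equation}\label{x}
x=2+(m-2)E\Big[\frac{1-s}{1-ws}\Big],
\end{equation}
where $s$ has density proportional to $s^{b/2-1}(1-ws)^{m/2-1}$ on $(0,1)$. For (i), by Theorem \ref{thm:general} and \eqref{JH}, it suffices to show $NwJ\ge Q$.

\subsection*{Part (i) for $m\ge2$}
In \eqref{x}, the integrand increases in $w$ and decreases in $s$, and $s$ decreases stochastically in $w$. So $x$ is nondecreasing and $2\le x\le m$. By \eqref{xi},
\[
\xi\psi-2Mw(1-w)=D\xi=D(wx)\le-2w(1-w)x .
\]
Hence $x\psi\le2(1-w)(M-x)=2(m+\psi-x)$. We record this together with a restatement of \eqref{xi}:
\begin{equation}\label{xbound}
x\le\frac{2(m+\psi)}{2+\psi},\qquad w=\frac{b-\psi}{M-x}.
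\end{equation}

It is enough to prove $(m+D)(NwJ)\ge D\ell$. For then $v^{-m/2}(NwJ-Q)$ is nonincreasing, and it tends to zero as $v\to\infty$. From $\cL J=-\Lambda$, $J\ge j$ and $M(1-w)-\psi=m-\xi$, we get
\begin{align*}
(m+D)(wJ)&=w\{M(1-w)J+\Lambda\}\ge w\{(m-\xi)j+Dg/m\}\\
&=\frac{wg}{m+\psi}\{r(m-\xi)+\xi\}
\ge\frac{wg}{m+\psi}\cdot\frac{m(m+\psi+\xi)}{2m+\psi}.
\end{align*}
The last step uses $\xi\le m$ and $r\ge1/(2-g)=(m+\psi)/(2m+\psi)$. Since $D\ell=wxg$, it remains to prove
\begin{equation}\label{goal}
Nm\Big\{1+\frac{x(b-\psi)}{(M-x)(m+\psi)}\Big\}\ge x(2m+\psi).
\end{equation}
If $m=2$, then $x=2$ and $N=b+4\ge\psi+4$, so \eqref{goal} holds.

Let $m\ge3$, which forces $b\ge2$. We prove \eqref{goal} for all pairs with $0\le\psi\le b$ and $0<x\le2(m+\psi)/(2+\psi)$. For fixed $x$, the left side decreases and the right side increases in $\psi$. At $\psi=b$, the left side does not depend on $x$. So we may assume $x=2(m+\psi)/(2+\psi)$, and \eqref{goal} becomes
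\begin{equation}\label{goal2}
Nm(2+\psi)\frac{(M-4)\psi+4b}{(M-2)\psi+2b}\ge2(m+\psi)(2m+\psi).
\end{equation}
The fraction is at least one, and $N\ge m+\psi+2$. So for $\psi\ge2$, \eqref{goal2} follows from
\[
m(m+\psi+2)(2+\psi)-2(m+\psi)(2m+\psi)=(m-2)\{m(\psi-2)+\psi^2\}\ge0 .
\]
For $\psi\le2$, the right side of \eqref{goal2} is at most $4m(m+2\psi)$. With $u=m-3b$, it therefore suffices that
\begin{align*}
\Pi(\psi)&=N(2+\psi)\{(M-4)\psi+4b\}-4(m+2\psi)\{(M-2)\psi+2b\}\\
&=8b(b+2)-2\{(M-2)u+8\}\psi+(M^2-10M+8)\psi^2
\end{align*}
be nonnegative on $[0,2]$. There are four cases.
\begin{itemize}
\item If $M\le9$, then $\Pi$ is concave and $\Pi(0)>0$. The first expression for $\Pi$ shows that $\Pi(2)\ge0$, since $b\ge2$.
\item If $M\ge10$ and $u\le-1$, all coefficients of $\Pi$ are nonnegative.
\item If $M\ge10$ and $b=2$, the hypothesis forces $m=8$. Then $\Pi=8(2-\psi)(4-\psi)$.
\item If $u\ge0$ and $b\ge3$, then $M=4b+u\ge12$, so $M^2-10M+8\ge(M-7)^2$. The hypothesis $u\le2\sqrt2b-3$ gives $8b(b+2)\ge(2\sqrt2b+2)^2\ge(u+5)^2$. Since
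\[
(u+5)(M-7)-\{(M-2)u+8\}=20b-43>0,
\]
the discriminant of $\Pi$ is negative.
\end{itemize}

\subsection*{Part (i) for $m=1$}
By \eqref{psiH}, $\psi/(1-w)$ is nondecreasing. Both $\ell/\psi$ and $q/\psi^2=\int_0^1s(1+\psi s)^{-2}ds$ decrease in $\psi$. Hence $v\ell$ and $j/(1-w)$ are nondecreasing in $w$. Integration by parts gives
\[
Q=\ell-\frac12\int_1^\infty\ell(tv)t^{-3/2}dt\le\frac23\,\ell .
\]
By \eqref{r}, $\ell/j=\psi+(1+\psi)/r\le2+5\psi/3$. By \eqref{x}, $x\le2$, so \eqref{xi} gives $\psi\le1+(b-1)(1-w)$. Therefore
\begin{equation}\label{m1}
Q/j\le\tfrac{22}9+\tfrac{10}9(b-1)(1-w).
\end{equation}

In the other direction, \eqref{JH} and the monotonicity of $j/(1-w)$ give
\[
\frac{wJ}{j}\ge w+\int_w^1\Big(\frac tw\Big)^{b/2}\Big(\frac{1-t}{1-w}\Big)^{3/2}dt .
\]
Put $t=w+(1-w)s$. Then $\sqrt{t/w}\ge1+s(w^{-1/2}-1)\ge1+2s(1-2w)_+$. By Bernoulli's inequality,
\[
wJ/j\ge B_b:=\{14+21w+8b(1-w)(1-2w)_+\}/35 .
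\]
For $w\le1/2$,
\[
35B_1=22-3w+16w^2>21.8,\qquad 35B_5-39(1-w)=15-60w+80w^2>0 .
\]
For $w\ge1/2$, $B_1=B_5\ge7/10$. So $4B_1\ge22/9$ and $B_5\ge10(1-w)/9$ for all $w$. Since $NB_b=(b+3)B_b\ge4B_1+(b-1)B_5$, \eqref{m1} yields $NwJ\ge Q$.

\subsection*{Part (ii)}
Let $\bep$ be uniform on the sphere of radius $\sqrt n$ in $\mathbb R^n$. It suffices to find $\bth$ with $\Delta<0$ for this law. Indeed, we may multiply $\bep$ by an independent factor that has a density, has second moment one and is concentrated near one. This gives a density $f$, and it changes $\Delta$ arbitrarily little because $g$ and $\ell$ are bounded and continuous.

As $\ell\ge g$, we have $\Delta\le I:=E[(S/m-1)g]$. We show that a weighted average of $I$ over $\|\bth\|$ is negative.

Let $\lambda=\|\bth\|/\sqrt n>1$ and $\zeta=1-\lambda^{-2}$. Write $(\bz,\bu)=\|\bth\|s\bom$ with $s>0$ and $\|\bom\|=1$, and let $c=\bom^\top(\bth,\bzero)/\|\bth\|$. The density of $(\bz,\bu)$ is proportional to $(n-\|\bz-\bth\|^2-\|\bu\|^2)^{-1/2}$ on the set where the base is positive. So, up to a positive factor free of $\lambda$, $\lambda^{-N-1}I$ equals
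\[
E\Big[g\int_{s(2c-s)>\zeta,\ s>0}\frac{s^{N-1}}{\sqrt{s(2c-s)-\zeta}}
\Big\{\frac nms^2(1-w)-1+\zeta\Big\}ds\Big],
\]
where $\bom$ is now uniform. As in Step 1 of Theorem \ref{thm:general}, $w$ has density $h$ and $c=\sqrt w\,\Omega$.

Let $k=(m-3b-4)/2>0$. Multiply by $\zeta^{k-1/2}$, integrate over $0<\zeta<1$, and put $s=2ct$. The $\zeta$-integral is a beta integral, and the result is a positive multiple of
\[
E\Big[g\,c_+^{N+2k}\int_0^1t^{N+k-1}(1-t)^k
\Big\{4c^2\Big(\frac nm(1-w)t^2+\frac{k+1/2}{k+1}t(1-t)\Big)-1\Big\}dt\Big].
\]
We integrate out $t$ and $\Omega$, using $E|\Omega|^{i+2}/E|\Omega|^i=(i+1)/(i+p)$. This leaves a positive multiple of $\int_0^1g\,w^{N/2+k}Y(w)h(w)\,dw$, where
\[
Y(w)=\frac{4(N+k)w}{(N+2k+2)(N+2k+p)}\Big\{\frac nm(N+k+1)(1-w)+k+\frac12\Big\}-1 .
\]
By \eqref{psiH} and the choice of $k$, that integral is a positive multiple of
\begin{equation}\label{avg}
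\int_0^1\{w(1-w)\}^{m-1}G(w)Y(w)\,dw,\qquad
G(w)=\Big\{\int_0^wt^{b/2-1}(1-t)^{m/2}dt\Big\}^{-1}.
\end{equation}
The quadratic $Y$ is concave, so it lies below its tangent at $w=1/2$, and this tangent has positive slope. Since $G$ is decreasing, symmetry gives $\int_0^1\{w(1-w)\}^{m-1}G(w)(w-1/2)\,dw<0$. Hence \eqref{avg} is negative if $Y(1/2)\le0$.

Now $N+k=(3m-b)/2$, $N+2k+2=2(m-b)$, $N+2k+p=2m-b$ and $n=m+b+3$. Substitution gives
\[
Y(1/2)=\frac{(3m-b)(5m-b+6)-(m-b)(m^2-6mb+b^2)}{8m(m-b)(2m-b)}.
\]
The hypothesis $m\ge\kappa(b+3)$ implies
\[
m^2-6mb+b^2=(m-\kappa b)(m-b/\kappa)\ge3(\kappa m-b),\qquad
3m-b\le(2+\sqrt2)(m-b)-7 .
\]
Also $(2+\sqrt2)(5m-b+6)\le3(\kappa m-b)+21$. So the numerator of $Y(1/2)$ is at most $21(m-b)-7(5m-b+6)<0$. Thus $I<0$ for some $\lambda$, as required.

\section{Proof of Theorem \ref{thm:all}}
\label{app:all}
By \eqref{Xitail} and Theorem \ref{thm:general}, parts (i) and (ii) follow if $\int_w^1\Xi h>0$ for all $0\le w<1$. At $w=0$ this integral is $\Delta_0$.

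Let $\nu$ be as in Theorem \ref{thm:shape}(c). Then $v^{\nu-1}D\ell=-2v^\nu\psi'/(m+\psi)$ is increasing, so \eqref{defs} gives $Q\ge D\ell/(m+2\nu-2)$. By \eqref{Xi} and \eqref{Lam},
\begin{equation}\label{lower}
N\Xi\ge g^2\Big\{2v\eta'(p-\psi)+\frac{2(p-2\nu)}{m+2\nu-2}\eta'(m+\psi)-Nr\Big\}.
\end{equation}

\emph{Part (i).}
Condition \eqref{range} implies $2b\le p-4$, so we take $\nu=2$. It also implies $b\le4p/(p+4)$. By Theorem \ref{thm:shape}(a) and \eqref{range},
\begin{equation}\label{c}
\eta'\ge c:=\frac{m-2}{bp}\ge\frac{(m+2)(p+4)}{4p(p-4)},
\quad\text{so that}\quad c>\frac{m+2}{4(p-4)},\quad c\ge\frac{m+2}{4(p-2b)}.
\end{equation}
Since $\eta\ge1/b+cv$, we have $cv\psi\le1-\psi/b$, and $j_1=(1+v)q$ is bounded. By \eqref{L}, \eqref{Lam} and \eqref{lower},
\[
\frac{N\Xi+\cL j_1}{g^2}\ge\Big[\frac{2(p-4)}{m+2}\eta'(m+\psi)-mr\Big]
+v\Big[2\eta'\{p-(2+v)\psi\}-(m-2)r\Big].
\]
The first bracket is positive by \eqref{c} and \eqref{r}. The second is nonnegative, because
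\[
2c\{p-(2+v)\psi\}\ge2c(p-2b)-2+\frac{2\psi}b\ge\frac{m-2+\psi}{2}\ge(m-2)r .
\]
Hence $N\int_w^1\Xi h>2w(1-w)hj_1\ge0$.

\emph{Part (ii).}
Let $b\le1$, so that $d\ge1$, and take $\nu=2+8b$. By \eqref{e1}, $0\le P(\eta)\le v(1+m\eta)$. This gives $b\eta\le1+mv$ and $2(1+v)\eta'\le1+m\eta$. With Theorem \ref{thm:shape}(a), we obtain
\[
1\le b\eta'\le m^2,\qquad \frac1{1+m+m^2v}\le\frac gb\le\frac1m .
\]
Since $p-2\nu=-16b$, \eqref{lower} gives $N\Xi\ge g^2(v/b-C)$, where $C$ depends only on $m$. The right side changes sign once, from negative to positive. Its integral against $h$ is at least $b^2(C_1/b-C/m^2)$, where $C_1>0$ depends only on $m$. This is positive for small $b$, and then all the tail integrals are positive.

\emph{Part (iii).}
The limit taken here leads to a problem of the type studied by \citet{Johnstone} for loss estimation.

Suppose that, along a sequence $m\to\infty$, some $\delta^{GB}_{a}$ with $a=a_m\in[2,3)$ is minimax for every $f$. Let $\gamma_m(t)=g(t/m)/g(0)$, with $g$ regarded as a function of $v$. Theorem \ref{thm:shape}(a) gives $\gamma_m(t)\le(1+t/3)^{-1}$. Equation \eqref{e1} gives $2\eta'\le1+m\eta$, so $\gamma_m$ is Lipschitz with constant $1/2$. Along a subsequence, $\gamma_m$ therefore converges uniformly to a continuous $\gamma$ with $\gamma(0)=1$ and $0\le\gamma(t)\le(1+t/3)^{-1}$.

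By the approximation in the proof of Theorem \ref{thm:H}(ii), $E[(S-m)g]\ge0$ for all $\bth$ when $\bep$ is uniform on the sphere of radius $\sqrt n$. For this law $S-m=4-\epsilon_0^2-\|\bz-\bth\|^2$, where $\epsilon_0$ is the coordinate of $\bep$ along $\bm 1_n$. The vector $(\epsilon_0,\bz-\bth)$ converges in law to $N_4(\bzero,\bm I_4)$ and has bounded fourth moments. Moreover $mv=\|\bz\|^2m/S$ and $m/S\to1$.

Divide by $g(0)$ and pass to the limit. For $\bz\sim N_3(\bth,\bm I_3)$ and $F(\bth)=E[\gamma(\|\bz\|^2)]$, we get
\[
0\le E[(3-\|\bz-\bth\|^2)\gamma(\|\bz\|^2)]=-\sum_{i=1}^3\frac{\partial^2F}{\partial\theta_i^2}(\bth).
\]
So $F$ is a positive superharmonic function on $\mathbb R^3$. By the minimum principle, $F(\bth)$ is at least a positive multiple of $\|\bth\|^{-1}$ for $\|\bth\|\ge1$. But the bound on $\gamma$ gives $F(\bth)=O(\|\bth\|^{-2})$, a contradiction.

\end{document}
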